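\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newcommand{\EC}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\OS}{OS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}

\title{Mirror symmetry for elliptic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
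We prove homological mirror symmetry for the complement of any essential normal crossing elliptic arrangement with integer coefficients. The mirror is a degenerate abelian variety, glued from the toric stacks of the chambers of a real periodic arrangement.
We also identify the homology of the complement with the cohomology of the inertia stack of the mirror.
Finally, for every essential elliptic arrangement, including those of complex multiplication type, we decompose the cohomology of a generic translate as a sum over the layers.
As a consequence, fine compactified Jacobians of nodal curves with rational components have the cohomology of elliptic arrangement complements, up to a regrading.
\end{abstract}

\maketitle

\section{Introduction}

A basic aim in the study of \textit{hyperplane arrangements} is to recover invariants of the complement from discrete data, as the Orlik--Solomon algebra does for cohomology \cite{OT92}.
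Much of this programme extends to \textit{toric arrangements} \cite{DCP05}.

Less is known for \textit{elliptic arrangements}, which consist of fibres of homomorphisms $\EC^n\to\EC$, where $\EC$ is an elliptic curve.
There are differential models for the cohomology \cite{Bib16,Dup15} and cellular models for the homotopy type \cite{DP21}; see also \cite{BR26}.
Moci, Pagaria, Pismataro and Vargas \cite{MPPV25} allow coefficients in $\End\EC$, attach an arithmetic matroid to such an arrangement, and show that it determines the Euler characteristic.

The complement of an essential arrangement is affine, so it also has a natural symplectic structure and a \textit{wrapped Fukaya category} $\W$.
For $n=1$, Lekili--Perutz \cite{LPe12} and Lekili--Polishchuk \cite{LPo17} proved that this is the derived category of a cycle of rational curves.

In this work we determine $\W$ in every dimension, when the coefficients are integers and the arrangement has normal crossings.
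Every arrangement acquires normal crossings after a generic translation of its members.
The linear forms defining such a translate $\A^t$ also define a simple periodic hyperplane arrangement in $\RR^n$.
Gluing the toric stacks of its chambers and dividing by $\ZZ^n$ gives a degenerate abelian variety $X$.
Our main result, Theorem~\ref{thm:HMS}, is an equivalence
\begin{equation}\label{eq:intro}
\W\big(M(\A^t)\big)\simeq \Coh(X),
\end{equation}
where $M(\A^t)$ is the complement.
No unimodularity is assumed: the arithmetic of the arrangement becomes the stack structure of $X$.

The closest earlier work is that of Gammage and Shende \cite{GS23}.
For any such union of toric stacks, they build a mirror by attaching handles.
Our contribution to \eqref{eq:intro} is to show that the affine variety $M(\A^t)$ has the same skeleton and local models as that mirror.
The passage from the skeleton to coherent sheaves is theirs, and it rests on \cite{GPS24b,Kuw20,GS22}.
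To find the skeleton we use a periodic form of Zhou's adapted potentials \cite{Zho20}, with a cut-off in the manner of \cite{Mik04,Abo06}.
Degenerate abelian varieties also occur in \cite{GMW19,ACLL26}, but on the symplectic side of mirror symmetry.

\medskip

In Section~\ref{sec:background} we recall the symplectic notions that we need.
In Section~\ref{sec:arr} we associate with an arrangement the stack $X$ and a polyhedral Lagrangian $\LL$.
In Section~\ref{sec:skeleton} we prove that $\LL$ is a skeleton of the complement (Proposition~\ref{prop:skeleton}).

In Section~\ref{sec:HMS} we deduce \eqref{eq:intro}.
It follows that $\Coh(X)$ does not depend on the chosen real arrangement, and that it carries an action of a generalized elliptic braid group (Corollary~\ref{cor:braid}).
For a central arrangement, as in \cite{MPPV25}, we show that $\W$ is a quotient of $\Coh(X)$ (Corollary~\ref{cor:central}).
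We do not identify the kernel of this quotient, and we do not construct a mirror for coefficients outside $\ZZ$.

Section~\ref{sec:cohomology} makes no use of Fukaya categories.
There we express the Betti numbers of $M(\A^t)$ through the weight filtration of the mirror (Theorem~\ref{thm:betti}).
We then compare $M(\A^t)$ with the complement of the untranslated arrangement, for arbitrary coefficients in $\End\EC$ (Theorem~\ref{thm:decomposition}).
These results give no closed formula for the Betti numbers.
They show that, for cographic arrangements, computing them amounts to computing the cohomology of the compactified Jacobians studied in \cite{OS79,MSV21,DMS24} (Corollary~\ref{cor:jacobians}).

\section{Background on Weinstein manifolds}\label{sec:background}

\subsection{Notation}
We set $[k]=\{1,\dots,k\}$, $N=\ZZ^n$, $V=N\otimes\RR$ and $\TT=V/N$. The duals of $N$ and $V$ are $N^\vee$ and $V^*$.
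Categories are dg categories over $\CC$, and $\Coh$ denotes bounded complexes of coherent sheaves.

\subsection{Affine varieties}\label{sub:affine}
Let $Y$ be a smooth projective variety, and let $s$ be a section of an ample line bundle with zero divisor $D$.
Choose a Hermitian metric of positive curvature, and on $M=Y\setminus D$ put
\[
\varphi=-\log\|s\|,\qquad \lambda=-d^c\varphi,\qquad \omega=d\lambda,
\]
where $d^cf=df\circ J$.
The \emph{Liouville field}, which is $\omega$-dual to $\lambda$, is the gradient of $\varphi$.
The critical set of $\varphi$ is compact, as one checks on a model where $D$ has normal crossings.
The completion of a large sublevel set is a Weinstein manifold, which we again call $M$.

Up to isomorphism of Liouville manifolds, $M$ does not depend on the metric.
It is also constant in smooth connected families in which $D$ has relative normal crossings.
See \cite[Section~4b]{Sei08} and \cite[Chapter~11]{CE12}.

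The \emph{skeleton} is the set of points whose forward orbit under the Liouville field stays in a compact set.
Its inclusion in $M$ is a homotopy equivalence.
If $\varphi$ is Morse--Bott, the skeleton is the union of the stable manifolds of the critical manifolds.

\subsection{Wrapped Fukaya categories}
We write $\W(M)$ for the idempotent-complete pretriangulated closure of the wrapped Fukaya category.
Its gradings and signs depend on a \emph{polarization}, that is, a real form of the tangent bundle.
For $M\subset\EC^n$ we always use the real form $V$ of the trivial bundle $V\otimes\CC$.
We need two results of Ganatra, Pardon and Shende.
\begin{enumerate}
\item[(F1)] If a polarized Weinstein manifold has subanalytic skeleton $\LL$, then $\W(M)^{\mathrm{op}}$ is the category of compact microsheaves on $\LL$. This is \cite[Theorem~1.4]{GPS24b}, in the form used in \cite{GS22,GS23}. Our skeleton will be polyhedral in Darboux coordinates.
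\item[(F2)] If $M$ is obtained from a Weinstein domain $M'$ by attaching Weinstein handles, then $\W(M')$ is, up to idempotent completion, the quotient of $\W(M)$ by the Lagrangian cocores of these handles \cite{GPS24a}.
\end{enumerate}

\section{Arrangements}\label{sec:arr}

\subsection{Elliptic arrangements}
Let $\alpha_1,\dots,\alpha_k\colon\EC^n\to\EC$ be non-zero homomorphisms whose differentials span the cotangent space.
For $t\in\EC^k$, the arrangement $\A^t$ consists of the divisors $H_i=\alpha_i^{-1}(t_i)$.
Their sum is ample, and we denote its complement by $M(\A^t)$.
The arrangement $\A^0$ is \emph{central}.

We call $t$ \emph{generic} if $\bigcap_{i\in S}H_i=\varnothing$ whenever the $\alpha_i$, $i\in S$, are linearly dependent.
Equivalently, $\sum H_i$ is a reduced divisor with normal crossings.

Until Section~\ref{sub:layers} we assume that the coefficients are integers, so that $\alpha_i\in N^\vee$.
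Write $\EC=\CC/(\ZZ+\tau\ZZ)$.
The pairs $(\tau,t)$ with $t$ generic form the complement of a proper analytic subset in a connected complex manifold.
By Section~\ref{sub:affine}, they all give the same Liouville manifold.

\subsection{Periodic arrangements}
Fix $c\in\RR^k$. A \emph{wall} is a pair $h=(i,m)\in[k]\times\ZZ$.
We put $\alpha_h=\alpha_i$ and
\[
\ell_h(y)=\alpha_i(y)-c_i-m,
\]
and we picture $h$ as the hyperplane $\{\ell_h=0\}\subset V$.
We take $c$ \emph{generic}, meaning that the walls through any point have independent forms $\alpha_h$.

The walls cut $V$ into relatively open bounded \emph{faces}; those of dimension $n$ are the \emph{chambers}.
For a face $\sigma$, let $S(\sigma)$ be the set of walls containing it and $V_\sigma$ its tangent space.
Its \emph{star} $\St(\sigma)$ is the open set on which every $\ell_h$ with $h\notin S(\sigma)$ has the same sign as on $\sigma$.

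\begin{lm}\label{lm:epsilon}
There is $\varepsilon\in(0,1/2)$ with the following property. For all $y\in V$ and $0<\delta\le\varepsilon$, there is a face $\sigma$ with $y\in\St(\sigma)$ and $S(\sigma)=\{h:|\ell_h(y)|<\delta\}$.
\end{lm}

\begin{proof}
Near a given point $y_0$, the functions $\ell_h$ that do not vanish at $y_0$ are uniformly bounded away from zero.
The others are independent, so every choice of signs $+,0,-$ for them occurs near $y_0$.
This proves the claim locally, and $V/N$ is compact.
\end{proof}

\subsubsection{The dual tiling}
Let $\beta(s)=\int_0^s\lfloor u\rfloor\,du$, and consider the convex piecewise linear function
\[
\psi(y)=\sum_{i=1}^k\beta(\alpha_i(y)-c_i).
\]
The function $\beta(s)-s(s-1)/2$ is periodic.
Hence $\psi$ differs by an $N$-periodic function from a quadratic polynomial $q$, whose Hessian $Q=\sum\alpha_i\otimes\alpha_i$ is positive definite.

On $\St(\sigma)$ we have
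\[
\psi=p_\sigma+\sum_{h\in S(\sigma)}\max(\ell_h,0)+\text{const}
\]
for some $p_\sigma\in N^\vee$.
So the subdifferential of $\psi$ along $\sigma$ is the parallelotope
\[
Z_\sigma=p_\sigma+\sum_{h\in S(\sigma)}[0,1]\,\alpha_h .
\]
By Legendre duality the $Z_\sigma$ form a polyhedral decomposition of $V^*$, and $Z_\rho\subseteq Z_\sigma$ if and only if $\sigma\subseteq\overline\rho$.
This decomposition descends to the torus $B=V^*/Q(N)$.

\subsection{The mirror and the Lagrangian}

\begin{cons}\label{cons:X}
The closure of a chamber $P$ is a simple polytope.
On each ray of its normal fan, mark the outward normal $\pm\alpha_h\in N^\vee$ of the corresponding wall.
This stacky fan defines a smooth proper toric Deligne--Mumford stack $X_P$ \cite{BCS05}.

Each face $\sigma\subseteq\overline P$ gives an orbit closure $X_\sigma\subseteq X_P$.
Its stacky fan lies in $N^\vee/\langle\alpha_h:h\in S(\sigma)\rangle$ and does not depend on $P$.
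We glue the $X_P$ along the $X_\sigma$, and we define $X=X_c$ as the quotient of the result by $N$.
\end{cons}

The generic stabilizer of $X_\sigma$ is the finite group
\[
\Gamma_\sigma=\ker\big((\CC^*)^{S(\sigma)}\to N^\vee\otimes\CC^*\big).
\]
All these groups are trivial exactly when the arrangement is unimodular.

\begin{cons}\label{cons:L}
For a face $\sigma$, let $\TT_\sigma=\{x\in\TT:\alpha_h(x)=0\text{ for all }h\in S(\sigma)\}$. We define
\[
\LL=\Big(\bigcup_\sigma\TT_\sigma\times Z_\sigma\Big)\Big/N\ \subset\ \TT\times B .
\]
This set is Lagrangian for the form $\sum dx_j\wedge dp_j$.
\end{cons}

The group $\pi_0(\TT_\sigma)$ is the cokernel of $N\to\ZZ^{S(\sigma)}$, so it is the character group of $\Gamma_\sigma$.

\section{The skeleton of the complement}\label{sec:skeleton}

Our aim is to choose $\tau$, $t$ and the metric so that the skeleton becomes $\LL$.

\subsection{An adapted convex function}

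\begin{lm}\label{lm:F}
There is a smooth function $F\colon V\to\RR$ with positive definite Hessian such that $F-\psi$ is $N$-periodic and, for every face $\sigma$:
\begin{enumerate}
\item the set $D_\sigma=(dF)^{-1}(Z_\sigma)$ is contained in $\St(\sigma)$;
\item $dF$ sends some point of $\sigma$ to the relative interior of $Z_\sigma$.
\end{enumerate}
\end{lm}

\begin{proof}
Convolve $\beta$ with an even mollifier that is positive exactly on $(-\varepsilon,\varepsilon)$.
Using the result in place of $\beta$ in the definition of $\psi$ gives a smooth convex function $F_0$, with $F_0-\psi$ periodic.

Given $y$, let $\rho$ be the face provided by Lemma~\ref{lm:epsilon} for $\delta=\varepsilon$.
Then $dF_0(y)$ lies in the relative interior of $Z_\rho$.
If it also lies in $Z_\sigma$, then $\sigma\subseteq\overline\rho$, and so $y\in\St(\rho)\subseteq\St(\sigma)$.
Since $dF_0$ is proper, it follows that $dF_0(V\setminus\St(\sigma))$ has positive distance from $Z_\sigma$.

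Put $F=(1-\eta)F_0+\eta q$ with $\eta>0$.
Its Hessian is at least $\eta Q$, so $dF\colon V\to V^*$ is a diffeomorphism.
The difference $dF-dF_0$ is uniformly $O(\eta)$, and there are finitely many faces modulo $N$.
Hence (1) holds for small $\eta$.

By (1), for $h\in S(\sigma)$ the function $\ell_h\circ(dF)^{-1}$ is negative on one facet of $Z_\sigma$ transverse to $\alpha_h$, and positive on the opposite facet.
By the Poincar\'e--Miranda theorem these functions have a common zero in $Z_\sigma$, and it must be interior.
Its preimage lies in $\St(\sigma)$ and on all walls of $S(\sigma)$, hence in $\sigma$.
\end{proof}

Let $Y_\sigma$ be the preimage under $dF$ of the affine span of $Z_\sigma$.
It meets each translate of $V_\sigma$ transversally in one point, the minimum of $F-p_\sigma$ on that translate.
Thus $\ell=(\ell_h)_{h\in S(\sigma)}$ is a global system of coordinates on $Y_\sigma$, and there we can write
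\[
dF=p_\sigma+\sum_{h\in S(\sigma)}A_h(\ell)\,\alpha_h .
\]
Lemma~\ref{lm:F}(2) says that $0<A_h(0)<1$.
Using also Lemma~\ref{lm:F}(1), we fix $\kappa>0$ and $0<\delta\le\varepsilon$ such that, for all $\sigma$,
\begin{align}
&\kappa\le A_h(\ell)\le1-\kappa&&\text{for }h\in S(\sigma)\text{ and }\ell\in[-\delta,\delta]^{S(\sigma)},\label{eq:kappa}\\
&|\ell_h|>\delta\text{ on }D_\sigma&&\text{for }h\notin S(\sigma).\label{eq:delta}
\end{align}

\subsection{The potential}
Take $\tau=\sqrt{-1}R$ with $R$ large, and write the points of $\EC^n$ as $x+\tau y$ with $x,y\in\TT$.
Put $t_i=\frac12+\tau c_i$. This translation is generic because $c$ is.
We work on the cover $\TT\times V$ and write $\theta_h=\alpha_h(x)\in\RR/\ZZ$.
The divisor $D$ is then the union of the sets $\{\theta_h=\frac12,\ \ell_h=0\}$.

Let $\chi$ be a smooth even function, non-increasing in $|\ell|$, equal to $1$ for $|\ell|\le\delta/2$, and non-zero exactly for $|\ell|<\delta$.
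Put $\chi_h=\chi(\ell_h)$ and
\[
u_h=\log\big|1+e^{2\pi\sqrt{-1}\theta_h-2\pi R|\ell_h|}\big|,
\qquad
\varphi=2\pi R\,(F-\psi)-\sum_h\chi_hu_h .
\]
The function $\varphi$ descends to $M(\A^t)$. In these coordinates,
\begin{equation}\label{eq:lambda}
\lambda=-d^c\varphi=R\,\partial_x\varphi\cdot dy-R^{-1}\partial_y\varphi\cdot dx .
\end{equation}
With $p=dF(y)$, we also have a K\"ahler form on $\EC^n$,
\[
\omega_0=-dd^c(2\pi RF)=2\pi\sum dx_j\wedge dp_j .
\]

\begin{lm}\label{lm:metric}
For $R$ large, $\varphi=-\log\|s\|$ for the canonical section $s$ of $\mathcal O(D)$ and a metric of positive curvature.
\end{lm}

\begin{proof}
We have the identity
\begin{equation}\label{eq:harmonic}
2\pi R\max(\ell_h,0)+u_h=\log\big|1+e^{-2\pi\sqrt{-1}(\theta_h+\tau\ell_h)}\big| .
\end{equation}
So the function $\varphi_0=2\pi R(F-\psi)-\sum u_h$ is locally $2\pi RF-\log|f|$, where $f$ is a holomorphic equation of $D$.
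It therefore defines a metric on $\mathcal O(D)$, and $-dd^c\varphi_0=\omega_0$.

The difference $\varphi-\varphi_0=\sum(1-\chi_h)u_h$ is smooth on $\EC^n$, and its $C^2$-norm in the coordinates $x,y$ is $O(R^2e^{-\pi R\delta})$.
The form $\omega_0$ does not depend on $R$, while $J$ has norm $O(R)$.
Hence $\omega=d\lambda$ is K\"ahler for large $R$.
\end{proof}

\subsection{Critical points}

\begin{lm}\label{lm:critical}
For $R$ large, $\varphi$ is Morse--Bott.
Its critical set is the union of the $\TT_\sigma\times\{y_\sigma\}$, for one interior point $y_\sigma$ of each $D_\sigma$.
The index there is $\#S(\sigma)$, and the Hessian is negative definite along $D_\sigma$.
\end{lm}

\begin{proof}
Let $(x,y)$ be a critical point, and let $\sigma$ be the face given by Lemma~\ref{lm:epsilon}.
Only the walls in $S=S(\sigma)$ contribute to $d\varphi$ at $(x,y)$.
Their forms $\alpha_h$ are independent and $\chi_h>0$.
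So $\partial_x\varphi=0$ is equivalent to $\partial u_h/\partial\theta_h=0$ for all $h\in S$, that is, to $\theta_h\in\{0,\frac12\}$.

The equation $\partial_y\varphi=0$ reads
\[
dF(y)=p_\sigma+\sum_{h\in S}a_h\alpha_h,\qquad
a_h=\frac{\partial}{\partial\ell_h}\Big(\max(\ell_h,0)+\frac{\chi_hu_h}{2\pi R}\Big).
\]
Hence $y\in Y_\sigma$, and \eqref{eq:kappa} gives $a_h=A_h(\ell)\in[\kappa,1-\kappa]$.
We distinguish three cases.
\begin{itemize}
\item If $\theta_h=\frac12$, then $\ell_h\neq0$ and $\chi_hu_h$ is non-decreasing in $|\ell_h|$. So $a_h\ge1$ or $a_h\le0$, which is excluded.
\item If $\theta_h=0$ and $|\ell_h|\ge\delta/2$, then $a_h$ is within $O(e^{-\pi R\delta})$ of $0$ or $1$. This is excluded for large $R$.
\item If $\theta_h=0$ and $|\ell_h|<\delta/2$, then $a_h=(1+e^{-2\pi R\ell_h})^{-1}$ by \eqref{eq:harmonic}.
\end{itemize}
Therefore $x\in\TT_\sigma$ and
\[
\ell_h=\frac1{2\pi R}\log\frac{A_h(\ell)}{1-A_h(\ell)}\qquad(h\in S).
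\]
For large $R$ the right-hand side is a contraction of $[-\delta/2,\delta/2]^S$ into its interior.
So there is a unique solution $y_\sigma\in Y_\sigma$, and it is interior to $D_\sigma$ by \eqref{eq:kappa}.
Conversely, by \eqref{eq:delta} all points of $\TT_\sigma\times\{y_\sigma\}$ are critical.

Each $u_h$ is even in $\theta_h$, so the Hessian at these points has no mixed terms in $x$ and $y$.
Its $x$-part is a positive combination of the $\alpha_h^2$ for $h\in S$.
This part is positive semidefinite, and its kernel $V_\sigma$ is the tangent space of $\TT_\sigma$.
The $y$-part is $2\pi R$ times
\[
\Hess F-2\pi R\sum_{h\in S}a_h(1-a_h)\,\alpha_h^2 .
\]
The decomposition $V=V_\sigma\oplus T_{y_\sigma}Y_\sigma$ is orthogonal for $\Hess F$, hence also for this form.
The form is positive definite on the first summand.
Since $a_h(1-a_h)\ge\kappa^2$, it is negative definite on the second summand for large $R$.
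\end{proof}

\subsection{Description of the skeleton}
Let
\[
L_\sigma=\TT_\sigma\times\{y\in Y_\sigma\cap\St(\sigma):|\ell_h(y)|>\delta\text{ for all }h\notin S(\sigma)\}.
\]
This is an $n$-dimensional manifold, and it contains $\TT_\sigma\times D_\sigma$ by \eqref{eq:delta}.

\begin{lm}\label{lm:tangent}
The flow of a vector field tangent to every $L_\sigma$ preserves every $\TT_\sigma\times D_\sigma$.
\end{lm}

\begin{proof}
A facet of the compact manifold with corners $\TT_\sigma\times D_\sigma$ has the form $\TT_\sigma\times D_\rho$.
In the coordinates $(x,p)$, both $L_\sigma$ and $L_\rho$ are linear, and the intersection of their tangent spaces is the tangent space of this facet.
So the field is tangent to all facets.
\end{proof}

\begin{lm}\label{lm:core}
For $R$ large, the skeleton is the image of $\bigcup_\sigma\TT_\sigma\times D_\sigma$.
\end{lm}

\begin{proof}
Along $L_\sigma$ only the walls of $S(\sigma)$ contribute to $\varphi$, and they have $\theta_h=0$.
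So $\partial_x\varphi=0$ there, and $\partial_y\varphi$ is a combination of the $\alpha_h$ with $h\in S(\sigma)$.
By \eqref{eq:lambda}, the restriction of $\lambda$ to $L_\sigma$ vanishes.
Thus $L_\sigma$ is Lagrangian and the Liouville field is tangent to it.
By Lemma~\ref{lm:tangent}, the compact sets $\TT_\sigma\times D_\sigma$ are invariant, and hence they lie in the skeleton.

By Lemma~\ref{lm:critical}, the restriction of $\varphi$ to $L_\sigma$ has a Morse--Bott maximum along $\TT_\sigma\times\{y_\sigma\}$.
So a neighbourhood of this critical manifold in $L_\sigma$ lies in its stable manifold.
The stable manifold has dimension $\dim\TT_\sigma+\#S(\sigma)=n$, so that neighbourhood is the local stable manifold.
By invariance, the whole stable manifold lies in $\TT_\sigma\times D_\sigma$.
\end{proof}

\begin{prop}\label{prop:skeleton}
For $R$ large, there is a symplectomorphism
\[
(\EC^n,\omega)\longrightarrow\Big(\TT\times B,\ 2\pi\sum dx_j\wedge dp_j\Big),
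\]
isotopic to $(x,y)\mapsto(x,dF(y))$, that carries the skeleton of $M(\A^t)$ onto $\LL$.
\end{prop}

\begin{proof}
The map $(x,y)\mapsto(x,dF(y))$ is symplectic for $\omega_0$, and by Lemma~\ref{lm:core} it carries the skeleton onto $\LL$.
It remains to pass from $\omega$ to $\omega_0$.

Away from the wall $h$ we have $d^cu_h=dv_h$, where
\[
v_h=\pm\arg\big(1+e^{2\pi\sqrt{-1}\theta_h-2\pi R|\ell_h|}\big).
\]
Hence
\[
-d^c\big((1-\chi_h)u_h\big)=u_h\,d^c\chi_h-v_h\,d\chi_h-d\big((1-\chi_h)v_h\big).
\]
It follows that $\omega=\omega_0+d\mu$, where $\mu=\sum_h(u_h\,d^c\chi_h-v_h\,d\chi_h)$ is a smooth form on $\EC^n$.

Along $L_\sigma$ only the terms with $h\in S(\sigma)$ occur in $\mu$.
For these, $v_h=0$, and $d^c\chi_h$ is a multiple of $d\theta_h$.
So $\mu$ restricts to zero on $L_\sigma$.
In particular, $L_\sigma$ is Lagrangian for all the K\"ahler forms $\omega_0+r\,d\mu$ with $0\le r\le1$.
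The Moser field of this family is dual to $-\mu$, so it is tangent to every $L_\sigma$.
By Lemma~\ref{lm:tangent}, its flow preserves the skeleton.
\end{proof}

\section{Homological mirror symmetry}\label{sec:HMS}

\subsection{Microsheaves on the skeleton}
We recall what we need from \cite{GS23}.
A \emph{fanifold} $\Phi$ is a stratified space with contractible strata, in which the normal cone of each stratum $Z$ is a rational fan $\Sigma_Z$.
The fans of the adjacent larger strata are required to be the quotient fans of $\Sigma_Z$.
Stacky fans are allowed by \cite[Section~6]{GS23}.

The toric stacks of the $\Sigma_Z$ glue to a stack $\mathbf T(\Phi)$.
Let $\TT_Z$ be the Pontryagin dual of the lattice of $\Sigma_Z$; in the stacky case this lattice may have torsion.
Consider the conic Lagrangian
\[
\LL_Z=\bigcup_{\gamma\in\Sigma_Z}\gamma^\perp\times\gamma\ \subset\ T^*\TT_Z ,
\]
where $\gamma^\perp$ is the annihilator of the marked generators of the cone $\gamma$.

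\begin{enumerate}
\item[(F3)] Suppose that a skeleton maps to $\Phi$, and that near each stratum it is $\LL_Z\times Z$ in a symplectic chart $T^*\TT_Z\times T^*Z$, compatibly with the passage to quotient fans. Suppose that the polarization is given in these charts by the base directions of the first factor and the fibre directions of the second. Then the category of microsheaves on the skeleton is $\operatorname{IndCoh}(\mathbf T(\Phi))$.
\end{enumerate}

This is the computation in \cite[Sections~3--6]{GS23}.
It is stated there for a Weinstein manifold built by attaching handles, but that manifold enters only through the charts and the polarization of \cite[Theorem~4.1]{GS23}, which are the ones above.

\begin{lm}\label{lm:charts}
The torus $B$, stratified by the interiors of the $Z_\sigma$, is a fanifold with $\mathbf T(B)=X$.
The Lagrangian $\LL\subset\TT\times B$, polarized by the directions of $\TT$, satisfies the hypotheses of \textup{(F3)}.
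\end{lm}

\begin{proof}
For a chamber $P$, the edges at the vertex $Z_P$ are the outward normals $\pm\alpha_h$ of $P$.
They span a cell exactly when the corresponding facets of $P$ meet.
So the stacky fan at $Z_P$ is that of $X_P$.
The normal fan of $Z_\sigma$ is its quotient, with lattice $N^\vee/\langle\alpha_h:h\in S(\sigma)\rangle$, and the Pontryagin dual of this group is $\TT_\sigma$.
Comparing with Construction~\ref{cons:X} gives $\mathbf T(B)=X$.

Now choose a splitting $V=V_\sigma\oplus V'$.
The tangent space of $Z_\sigma$ is the annihilator of $V_\sigma$, which is dual to $V'$.
The splitting therefore gives an affine symplectic chart with values in $T^*\TT_\sigma\times T^*Z_\sigma$.

Near the interior of $Z_\sigma$, each cell $Z_\rho\supseteq Z_\sigma$ is the product of $Z_\sigma$ with a cone $\gamma$ of the normal fan, and $\TT_\rho=\gamma^\perp$.
So $\LL$ has the required form.
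The base directions of the first factor are $V_\sigma$, and the fibre directions of the second are $V'$.
Together they span the tangent space of $\TT$.
Finally, the charts are compatible, since they all come from the coordinates $(x,p)$ and the inclusions $\TT_\rho\subseteq\TT_\sigma\subseteq\TT$.
\end{proof}

\begin{thm}\label{thm:HMS}
Let $\alpha_1,\dots,\alpha_k\in N^\vee$ be non-zero and span $V^*$.
For every elliptic curve $\EC$, every generic $t\in\EC^k$ and every generic $c\in\RR^k$, there is an equivalence
\[
\W\big(M(\A^t)\big)\simeq\Coh(X_c).
\]
\end{thm}

\begin{proof}
By Section~\ref{sub:affine} and Lemma~\ref{lm:metric}, we may use the curve, the translation and the potential of Section~\ref{sec:skeleton}.
After rescaling $\lambda$, Proposition~\ref{prop:skeleton} identifies a neighbourhood of the skeleton with a neighbourhood of $\LL$ in $\TT\times B$.
The isotopy in that proposition shows that the polarization $V$ is homotopic to the one given by the directions of $\TT$.

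By (F1), (F3) and Lemma~\ref{lm:charts}, we obtain $\W(M(\A^t))^{\mathrm{op}}\simeq\Coh(X_c)$.
Grothendieck duality identifies $\Coh(X_c)$ with its opposite.
\end{proof}

\subsection{Varying the translation}
Let $\mathcal T\subset\EC^k$ be the set of generic translations.
It is itself the complement of an elliptic arrangement, with one divisor for each circuit of the $\alpha_i$.
For $n=1$ and $\alpha_1=\dots=\alpha_k=1$, it is the configuration space of $k$ points on $\EC$.

\begin{cor}\label{cor:braid}
The category $\Coh(X_c)$ does not depend on the generic parameter $c$.
Monodromy defines a homomorphism from $\pi_1(\mathcal T)$ to the group of isomorphism classes of its autoequivalences.
\end{cor}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:HMS}.
For the second, the divisors have relative normal crossings over $\mathcal T$.
So parallel transport along a loop gives a Liouville automorphism of $M(\A^t)$, well defined up to isotopy.
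The trivialization of the tangent bundle is constant in the family, so these automorphisms act on $\W$ compatibly with composition.
\end{proof}

For compactified Jacobians, the analogue of the first claim is due to Melo, Rapagnetta and Viviani \cite{MRV19}.

\begin{cor}\label{cor:central}
For every $t^0\in\EC^k$, and in particular for the central arrangement, $\W(M(\A^{t^0}))$ is the idempotent completion of a quotient of $\Coh(X_c)$ by finitely many objects.
\end{cor}

\begin{proof}
Choose a metric of positive curvature on $\mathcal O_\EC(0)$, and let $G=-\log\|1\|$.
Put $\varphi_t(z)=\sum_iG(\alpha_i(z)-t_i)$, and let $C$ exceed all critical values of $\varphi_{t^0}$.

The function $G$ is bounded below and tends to $+\infty$ at the origin.
So for $t$ near $t^0$, the sets $\{\varphi_t\le C\}$ lie in one compact subset of $M(\A^{t^0})$.
On that subset $\varphi_t$ tends to $\varphi_{t^0}$ with all derivatives, and therefore these sets are homotopic Liouville domains.

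For generic $t$, perturb $\varphi_t$ to a Morse function.
Then $M(\A^t)$ is obtained from $\{\varphi_t\le C\}$ by attaching finitely many handles.
We conclude by (F2) and Theorem~\ref{thm:HMS}.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

\subsection{Betti numbers and the mirror}
Let $IX$ be the coarse space of the inertia stack of $X$.
It equals $X$ in the unimodular case.
We write $\gr$ for the graded pieces of the weight filtration.

\begin{thm}\label{thm:betti}
For generic $t$ and all $m$, we have
\[
H_m\big(M(\A^t);\CC\big)\cong\bigoplus_b\gr_{2b}H^{n-m+2b}(IX;\CC).
\]
\end{thm}

\begin{proof}
We compute both sides by the same complexes. Put
\[
C^{a,b}=\bigoplus_{\dim\sigma=a}\CC[\pi_0(\TT_\sigma)]\otimes_\RR\textstyle\bigwedge^bV_\sigma ,
\]
where $\sigma$ runs over the faces modulo $N$.
The differential $C^{a,b}\to C^{a+1,b}$ is the cellular coboundary, with coefficient maps induced by the inclusions $\TT_\sigma\subset\TT_\rho$ for $\sigma\subset\overline\rho$.

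By Proposition~\ref{prop:skeleton}, the complement is homotopy equivalent to $\LL$.
Filter $\LL$ by the dimension of the cells $Z_\sigma$.
The summand of $C^{a,b}$ indexed by $\sigma$ is $H_b(\TT_\sigma;\CC)$, and the cells $Z_\sigma$ are dual to the faces.
So the homology spectral sequence has $E^1_{n-a,b}=C^{a,b}$, with the differential above up to sign.

Choose $r>1$ congruent to $1$ modulo the orders of all the groups $\pi_0(\TT_\sigma)$.
The map $(x,p)\mapsto(rx,p)$ preserves $\LL$ and its filtration, and it acts on the $b$-th row by $r^b$.
Hence the sequence degenerates at $E^2$, and
\[
H_m(\LL;\CC)\cong\bigoplus_bH^{n-m+b}(C^{\bullet,b}).
\]

On the other side, $IX$ is the union of the strata $\Gamma_\sigma\times(\CC^*)^{\dim\sigma}$.
Dividing each toric component by its compact torus gives a proper map $IX\to V/N$.
Its fibre over $\sigma$ is $\Gamma_\sigma\times K_\sigma$, where $K_\sigma$ is a compact torus with $H^1(K_\sigma;\RR)=V_\sigma$.
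For $\sigma\subset\overline\rho$, the specialization map is given by the inclusion $\Gamma_\rho\subseteq\Gamma_\sigma$ and the projection $K_\rho\to K_\sigma$.

Now $\CC[\pi_0(\TT_\sigma)]$ is the space of functions on $\Gamma_\sigma$, and restriction to $\Gamma_\rho$ corresponds to the map $\pi_0(\TT_\sigma)\to\pi_0(\TT_\rho)$.
So filtering $IX$ by the dimension of the faces gives a spectral sequence with
\[
E_1^{a,b}=\bigoplus_{\dim\sigma=a}H_c^{a+b}\big(\Gamma_\sigma\times(\CC^*)^a\big)=C^{a,b},
\]
again with the same differential.
This filtration is algebraic and $E_1^{a,b}$ is pure of weight $2b$.
Therefore the sequence degenerates at $E_2$, and $\gr_{2b}H^{a+b}(IX;\CC)=H^a(C^{\bullet,b})$.
\end{proof}

\subsection{Decomposition over the layers}\label{sub:layers}
We now allow arbitrary coefficients in $\End\EC$, and we fix any arrangement $\A=\A^{t^0}$.
Its \emph{layers} are the connected components of the intersections of the $H_i$, including $\EC^n$.
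We order them by reverse inclusion and rank them by codimension.

For a layer $W$, let $\mathsf M_W$ be the matroid of the forms $\alpha_i$ with $W\subseteq H_i$, and let $T_W$ be its Tutte polynomial.
The flats of $\mathsf M_W$ correspond to the layers $U\le W$.
Let $W^\circ$ be the complement in $W$ of the layers strictly contained in it.
Thus $(\EC^n)^\circ=M(\A)$.

A \emph{complex on the layers} is a family $K$ of rational vector spaces $K_W$, with maps $\partial\colon K_W\to\bigoplus_{W'\lessdot W}K_{W'}$ such that $\partial^2=0$.
We need two examples.
\begin{itemize}
\item $\mathcal B_W$ is spanned by the exterior monomials $e_S$, where $S$ is a basis of $\mathsf M_W$. The differential is simplicial, and the term $e_{S\setminus i}$ is placed in the layer corresponding to the flat spanned by $S\setminus i$.
\item Fix a layer $U$. For $W\ge U$, let $\OS^U_W$ be the top degree part of the Orlik--Solomon algebra of $\mathsf M_W/\mathsf M_U$, with its usual differential. For other $W$, put $\OS^U_W=0$.
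\end{itemize}

The next lemma lifts the convolution formula of Kook, Reiner and Stanton \cite{KRS99}.
For related decompositions attached to a single matroid, see \cite{Den01,PW07}.

\begin{lm}\label{lm:splitting}
There is an isomorphism of complexes on the layers
\[
\mathcal B\cong\bigoplus_U(\OS^U)^{\oplus T_U(0,1)} .
\]
\end{lm}

\begin{proof}
We first show that every linear form $f_U\colon\mathcal B_U\to\QQ=\OS^U_U$ extends to a morphism $f\colon\mathcal B\to\OS^U$.
Put $f_W=0$ unless $W\ge U$.
Let $W>U$, and assume that $f$ is defined in smaller ranks.
For $e\in\mathcal B_W$, the element $f(\partial e)$ is a cycle.
The Orlik--Solomon complex of a loopless matroid of positive rank is exact \cite[Section~3.1]{OT92}.
So $f(\partial e)$ is the boundary of a unique element of top degree, which we take as $f_W(e)$.

Let $\mathcal Z_U$ be the kernel of $\partial$ on $\mathcal B_U$.
It is the top reduced homology of the independence complex of $\mathsf M_U$, so it has dimension $T_U(0,1)$.
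Choose projections $\mathcal B_U\to\mathcal Z_U$ and extend them as above. We obtain a morphism
\[
f\colon\mathcal B\to\bigoplus_U\mathcal Z_U\otimes\OS^U .
\]

We prove that $f_W$ is injective by induction on the rank.
If $f_W(e)=0$, then $\partial e=0$ by induction.
Hence $e\in\mathcal Z_W$, and the component of $f_W$ indexed by $U=W$ is the identity on $\mathcal Z_W$.
So $e=0$.

Finally, the source and the target of $f_W$ have the same dimension, by the convolution formula
\[
T_W(1,1)=\sum_{U\le W}T_U(0,1)\,T_{\mathsf M_W/\mathsf M_U}(1,0).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:decomposition}
Let $\A$ be an essential elliptic arrangement with coefficients in $\End\EC$, and let $\A^t$ be a generic translate.
There is an isomorphism of graded Hodge structures
\[
\gr H^m\big(M(\A^t);\QQ\big)\cong\bigoplus_U\Big(\gr H^{m-\rk U}(U^\circ;\QQ)(-\rk U)\Big)^{\oplus T_U(0,1)},
\]
where $U$ runs over the layers of $\A$.
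The summand indexed by $U=\EC^n$ is $\gr H^m(M(\A);\QQ)$.
\end{thm}

\begin{proof}
For a complex $K$ on the layers, put
\[
\mathcal G(K)=\bigoplus_{W,\,j}H^j(W;\QQ)(-\rk W)\otimes K_W ,
\]
where the displayed summand has degree $j+\rk W$.
The differential combines $\partial$ with the Gysin maps of the inclusions $W\subset W'$.
By \cite{Dup15}, see also \cite{Bib16}, the cohomology of $\mathcal G(\OS^U)$ in degree $m$ is $\gr H^{m-\rk U}(U^\circ)(-\rk U)$.

The same theorem computes $\gr H^*(M(\A^t))$ by the Gysin complex
\[
\bigoplus_{S\text{ independent}}H^*\big(\alpha_S^{-1}(t_S)\big)(-\#S),
\]
where $\alpha_S\colon\EC^n\to\EC^S$ has components $\alpha_i$ for $i\in S$.
Each $\alpha_S$ is a surjective homomorphism.
So a path from $t$ to $t^0$ identifies $\alpha_S^{-1}(t_S)$ with $\alpha_S^{-1}(t^0_S)$ by a translation, and the Gysin maps are constant along the path.

The components of $\alpha_S^{-1}(t_S^0)$ are exactly the layers $W$ such that $S$ is a basis of $\mathsf M_W$.
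The Gysin complex is therefore $\mathcal G(\mathcal B)$, and Lemma~\ref{lm:splitting} completes the proof.
\end{proof}

For integer coefficients, each $U^\circ$ is again the complement of an integer arrangement, or a point.
So Theorems~\ref{thm:betti} and~\ref{thm:decomposition} determine the Betti numbers of $M(\A)$ from mirrors, by induction on the dimension.
This applies in particular to the configuration spaces of $\EC$.

\subsection{Compactified Jacobians}
Let $C$ be a connected nodal curve with rational components and positive arithmetic genus, and assume that its dual graph $\Gamma$ has no bridges.
Put $N=H_1(\Gamma;\ZZ)$, of rank $n$, and let $\alpha_e\in N^\vee$ be the coefficient of the edge $e$.
Denote by $\A_\Gamma$ the resulting central elliptic arrangement, which is unimodular.

\begin{cor}\label{cor:jacobians}
Let $\overline J$ be the Oda--Seshadri compactified Jacobian of $C$ for a non-degenerate polarization. For all $m$,
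\[
\sum_b\dim\gr_{2b}H^{n-m+2b}(\overline J)=\sum_UT_U(0,1)\,\dim H^{m-\rk U}(U^\circ),
\]
where $U$ runs over the layers of $\A_\Gamma$.
\end{cor}

\begin{proof}
By \cite{OS79,Ale04}, for a suitable generic $c$, the variety $\overline J$ is glued from the same toric varieties as $X_c$, along the same orbit closures.
The gluing maps differ at most by translations of the orbits.
Translations act trivially on cohomology, so the complexes $C^{\bullet,b}$ also compute $\gr H^*(\overline J)$.
By Theorems~\ref{thm:betti} and~\ref{thm:decomposition}, both sides then equal the $m$-th Betti number of the complement of a generic translate of $\A_\Gamma$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $n=1$ and $\alpha_1=\dots=\alpha_k=1$.
Then $X$ is a cycle of $k$ rational curves, and Theorem~\ref{thm:HMS} is the equivalence of \cite{LPe12,LPo17} over $\CC$.

For $k=1$ and $\alpha_1=2$, the complement is a torus with four punctures.
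The mirror is a cycle of two rational curves, with stabilizer $\mu_2$ at both nodes, so $IX$ has two additional points.
Theorem~\ref{thm:betti} gives $b_1=\dim H^0(IX)+\dim H^2(IX)=3+2$, as it should.
\end{ex}

\begin{ex}
Consider the forms $z_1$, $z_2$, $z_1+z_2$ on $\EC^2$.
Modulo $N$, the periodic arrangement has two triangles and one hexagon.
So $X$ is glued from two projective planes and a del Pezzo surface of degree six.

The complexes $C^{\bullet,0}$, $C^{\bullet,1}$ and $C^{\bullet,2}$ have cohomology of dimensions $(1,2,1)$, $(0,2,2)$ and $(0,0,3)$.
Hence $X$ has Betti numbers $1,2,3,2,3$, while $M(\A^t)$ has Betti numbers $1,4,6$.

In the central arrangement, the only proper layer with $T_U(0,1)\ne0$ is the origin, where this number is $1$.
By Theorem~\ref{thm:decomposition}, the configuration space of three points on $\EC$, modulo translations, has Betti numbers $1,4,5$.
Its Euler characteristic is $2$, in agreement with the formula of \cite{Bib16,MPPV25}.
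\end{ex}

\end{document}
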